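\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
\newcommand{\bX}{\mathbf X}
\newcommand{\one}{\mathbf 1}
\newcommand{\dto}{\xrightarrow{\ d\ }}

\title{A short proof of contiguity for unions of perfect matchings\\
and random regular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Frieze and P\'erez-Gim\'enez proved that if $s\ge3$ and
$\log(r!)>\frac{r(s-1)}s\log r$, then the random $r$-regular $s$-uniform
hypergraph and the union of $r$ random perfect matchings are mutually
contiguous. We give a short proof under the same hypothesis, assuming only
textbook facts. The sharp entropy inequality of Bristiel and Caputo, on which
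the theorem rests, is proved without induction or case analysis, from one
first-order condition and Jensen's inequality. The second moment is obtained
from the central limit theorem and a random walk on a finite group, in place of
an asymptotic summation over a lattice.
\end{abstract}

\section{Introduction}
For fixed $r\ge3$, superposing $r$ random edge-disjoint perfect matchings gives
a model contiguous to the random $r$-regular graph. This is due to Janson
\cite{J} and to Molloy, Robalewska, Robinson and Wormald \cite{MRRW}. The
purpose of this note is to give a simpler proof of the hypergraph version, which
was found recently by Frieze and P\'erez-Gim\'enez \cite{FP}.

Write $H_{n,r,s}$ for a uniformly chosen simple $r$-regular $s$-uniform
hypergraph on $[n]$. Write $U_{n,r,s}$ for the union of $r$ perfect matchings of
$\binom{[n]}s$, chosen uniformly and independently. The union may be taken with
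or without multiplicities.

\begin{theorem}[\cite{FP}]\label{thm:main}
Suppose that the fixed integers $s\ge3$ and $r\ge2$ satisfy
\begin{equation}\label{eq:condition}
 \log(r!)>\frac{r(s-1)}s\log r .
\end{equation}
Then, as $n\to\infty$ with $s\mid n$, any events $\mathcal E_n$ satisfy
\[
 \Pp(U_{n,r,s}\in\mathcal E_n)\to0\quad\Longleftrightarrow\quad
 \Pp(H_{n,r,s}\in\mathcal E_n)\to0 .
\]
\end{theorem}

Throughout, put
\[
 \alpha=1-\frac1s,\qquad c=\frac{\log(r!)}{r\log r},\qquad d=(r-1)^2,
\]
so that \eqref{eq:condition} reads $\alpha<c$. From $(r/e)^r<r!\le r^{r-1}$ we
get $1-1/\log r<c\le1-1/r$. Thus $r\ge e^s$ is sufficient for
\eqref{eq:condition}, and $r>s$ is necessary. Implicit constants may depend on
$r$ and $s$, and we use $0\log0=0$ and $0^0=1$.

The theorem arose in work on the threshold for loose Hamilton cycles; see
\cite{FP}. Like the original proof, ours follows the small-subgraph conditioning
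method of Robinson and Wormald \cite{RW}. We take from \cite{FP} the change of
measure, the identity \eqref{eq:exact}, the use of the inequality \eqref{eq:BC},
the cycle counts and the passage to simple hypergraphs. The three long steps of
that paper are replaced as follows.

\emph{The entropy inequality.} Inequality \eqref{eq:BC} is due to Bristiel and
Caputo \cite{BC}. In both \cite{BC} and \cite{FP} it is deduced by induction on
$r$ from an extremal problem for one probability vector. To solve that problem,
\cite{FP} rules out the boundary, classifies the interior extremizers by
second-order conditions, and analyses the remaining one-parameter family.
Samorodnitsky \cite{S} treats a related problem in a similar way. Our main
observation is that the extremizers need not be found. The first-order condition
expresses the extreme value through any one positive coordinate, and at the
largest coordinate Jensen's inequality already gives the sharp bound. We then
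avoid the induction by exposing the permutation in a random order. That device is
Radhakrishnan's \cite{R}, and was applied to general marginals by Anari and
Rezaei \cite{AR}. It is developed further in the recent preprint \cite{RO}, which
we know only in part and which may overlap with our appendix.

\emph{The second moment.} We view it as the mean of a function of a sum of
independent permutation matrices, find the limit law of that function, and check
uniform integrability. No lattice volumes, determinants or Riemann sum errors have
to be computed. Second moments for block models are treated in this manner in
\cite{MNS,BMNN}. The extra feature here is a divisibility constraint, which is
handled by a random walk on a finite group.

\emph{The conditioning.} We use the $L^2$ approximation underlying \cite{J,RW},
but finish with the Cauchy--Schwarz inequality. This avoids constructing the
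limit law of the likelihood ratio, which the theorem does not require.

\paragraph{Use of AI} This note was written by an AI system.

\section{Two measures on configurations}\label{sec:model}
Attach $r$ \emph{points} to each vertex of $[n]$. A \emph{configuration} is a
partition of the $rn$ points into \emph{blocks} of size $s$. Its
\emph{projection} is obtained by replacing every point by its vertex. It is
\emph{loopless} if no block has two points at one vertex. Let $T(m)$ be the
number of partitions of an $m$-set into blocks of size $s$. Thus
$T(m)=m!/\big((m/s)!\,(s!)^{m/s}\big)$ if $s\mid m$, and $T(m)=0$ otherwise.

Let $P_n$ be the uniform measure on configurations. To define a second measure
$Q_n$, first colour the points of each vertex by an independent uniform bijection
to $[r]$. Then split each of the $r$ colour classes into blocks, uniformly and
independently. The projection of $Q_n$ is $U_{n,r,s}$, with multiplicities.

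Put $L_n(F)=Q_n(F)/P_n(F)$. Then $\E_{P_n}L_n^2=T(rn)\sum_FQ_n(F)^2$, and the sum
is the probability that two independent samples from $Q_n$ coincide. Let $N_{ij}$
be the number of points coloured $i$ in the first sample and $j$ in the second.
Given the two colourings, each sample is uniform on a set of $T(n)^r$
configurations, and these two sets have $\prod_{i,j}T(N_{ij})$ members in common.
Hence
\begin{equation}\label{eq:exact}
 \E_{P_n}L_n^2=\E Y_n,\qquad\text{where}\quad
 Y_n=\frac{T(rn)}{T(n)^{2r}}\prod_{i,j}T(N_{ij}).
\end{equation}
At vertex $v$, let $\sigma_v\in S_r$ send the first colour of each point to its
second colour. The $\sigma_v$ are independent and uniform, and
$N=\sum_v\Pi_{\sigma_v}$, where $\Pi_\sigma$ is the permutation matrix of
$\sigma$.

\section{The second moment as a limit of expectations}
For a probability vector $\bp$ on $S_r$, with marginals
$a_{ij}=\sum_{\pi:\pi(i)=j}p_\pi$, define
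\[
 D(\bp)=\sum_\pi p_\pi\log(r!\,p_\pi),\qquad
 B(\bp)=\sum_{i,j}a_{ij}\log(ra_{ij}).
\]
The Bristiel--Caputo inequality, proved in Appendix \ref{app}, states that
\begin{equation}\label{eq:BC}
 cB(\bp)\le D(\bp).
\end{equation}

\begin{lemma}\label{lem:second}
If \eqref{eq:condition} holds, then
$\displaystyle\E_{P_n}L_n^2\to\Big(\frac{r-1}{r-s}\Big)^{d/2}$.
\end{lemma}
\begin{proof}
Define $\tau$ by $T(m)=\tau(m)\,(m/e)^{\alpha m}((s-1)!)^{-m/s}$. It vanishes
exactly off the multiples of $s$, and along them it tends to $\sqrt s$, by
Stirling's formula. Let $\hat\bp$ be the empirical distribution of
$\sigma_1,\dots,\sigma_n$, whose marginals are $N_{ij}/n$. Since
$\sum_{i,j}N_{ij}=rn$, we have the identity
\begin{equation}\label{eq:Y}
 Y_n=\frac{\tau(rn)\prod_{i,j}\tau(N_{ij})}{\tau(n)^{2r}}\;e^{\alpha nB(\hat\bp)}.
\end{equation}

\begin{claim}\label{cl:law}
$Y_n\dto Y:=s^{d/2}\,\beta\,\exp\big(\frac{\alpha r}{2(r-1)}\,\xi\big)$, where
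$\beta\sim\operatorname{Bernoulli}(s^{-d})$ and $\xi\sim\chi^2_d$ are
independent.
\end{claim}
{\em Proof of Claim \ref{cl:law}}\\
Let $J$ be the all-ones matrix and put
$G_n=n^{-1/2}\sum_v(\Pi_{\sigma_v}-J/r)$. The summands are centred and lie in the
$d$-dimensional space $V$ of real $r\times r$ matrices with zero row and column
sums. For $M\in V$ we have $\sum_{k\ne i,\,l\ne j}M_{kl}=M_{ij}$, and so, for
uniform $\sigma$ and with the Euclidean norm,
\[
 \E\Big(\sum_iM_{i\sigma(i)}\Big)^2
 =\frac1r\sum_{i,j}M_{ij}^2+\frac1{r(r-1)}\sum_{i,j}M_{ij}\sum_{k\ne i,\,l\ne j}M_{kl}
 =\frac{\|M\|^2}{r-1}.
\]
By the central limit theorem, $\sqrt{r-1}\,G_n$ tends in law to a standard
Gaussian vector in $V$. Now expand $t\log(rt)$ about $t=1/r$. The linear terms
sum to zero, leaving
\[
 nB(\hat\bp)=\frac r2\|G_n\|^2+o_{\Pp}(1)\dto\frac{r}{2(r-1)}\,\xi .
\]

Let $\beta_n$ be the indicator that $s$ divides every $N_{ij}$. All the $N_{ij}$
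tend to infinity in probability and $1+r^2-2r=d$, so the fraction in
\eqref{eq:Y} is $s^{d/2}\beta_n+o_{\Pp}(1)$.

Let $\Gamma$ be the additive group of $r\times r$ matrices over
$\mathbb Z/s\mathbb Z$ with zero row and column sums. It has order $s^d$. As
$s\mid n$, we have $N\equiv\sum_v(\Pi_{\sigma_v}-I)\pmod s$, which is a random
walk on $\Gamma$. In terms of matrix units, $\Gamma$ is generated by the matrices
$E_{ij}-E_{ir}-E_{rj}+E_{rr}$ with $i,j<r$. Each of these is a difference of two
permutation matrices, so the walk is irreducible. It is aperiodic since $0$ is a
possible step. Its law therefore tends to the uniform law on $\Gamma$.

Condition on all but the last $\lfloor n^{1/3}\rfloor$ of the $\sigma_v$. The
conditional probability that $\beta_n=1$ is then $s^{-d}+o(1)$, uniformly, while
the remaining summands change $G_n$ by only $O(n^{-1/6})$. So $G_n$ and $\beta_n$
converge jointly to independent limits, and the claim follows from
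\eqref{eq:Y}.\\
{\em End of proof of Claim \ref{cl:law}}

\begin{claim}\label{cl:ui}
If $1<q<c/\alpha$, then $\E Y_n^q=O(1)$.
\end{claim}
{\em Proof of Claim \ref{cl:ui}}\\
Put $\eta=1-q\alpha/c>0$ and $K=r!$. By \eqref{eq:BC} and \eqref{eq:Y},
$Y_n^q=O(e^{(1-\eta)nD(\hat\bp)})$. Each possible value $\bp$ of $\hat\bp$ has
probability $\rho(\bp)e^{-nD(\bp)}$, where
$\rho(\bp)=n!\prod_\pi\big(p_\pi^{np_\pi}/(np_\pi)!\big)$. Pinsker's inequality
gives $D(\bp)\ge\frac12\sum_\pi(p_\pi-1/K)^2$. Therefore
\[
 \E Y_n^q\le O(1)\sum_{\bp}\rho(\bp)\prod_\pi e^{-\eta n(p_\pi-1/K)^2/2}.
\]
Being a multinomial probability, $\rho(\bp)$ is at most $1$. So the terms with
some $p_\pi<1/(2K)$ contribute at most $(n+1)^Ke^{-\eta n/(8K^2)}=o(1)$. For the
other terms, $\rho(\bp)=O(n^{-(K-1)/2})$ by Stirling's formula. Since $K-1$ of
the integers $np_\pi$ determine $\bp$, these terms contribute at most
\[
 O(1)\Big(n^{-1/2}\sum_{j\in\mathbb Z}e^{-\eta(j-n/K)^2/(2n)}\Big)^{K-1}=O(1).
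\]
{\em End of proof of Claim \ref{cl:ui}}

Such a $q$ exists by \eqref{eq:condition}, so $(Y_n)$ is uniformly integrable
and $\E Y_n\to\E Y$. We have $\E e^{t\xi/2}=(1-t)^{-d/2}$ for $t<1$, and
$\alpha r/(r-1)<1$ because $r>s$. Thus
\[
 \E Y=s^{-d/2}\Big(1-\frac{\alpha r}{r-1}\Big)^{-d/2}
 =\Big(\frac{r-1}{r-s}\Big)^{d/2}.\qedhere
\]
\end{proof}

\section{Short cycles under the two measures}
Let $k\ge1$. Take distinct vertices $v_1,\dots,v_k$ and points $x_i\ne y_i$ at
each $v_i$. The set of pairs $\{y_i,x_{i+1}\}$, with indices modulo $k$, is
called a \emph{$k$-cycle}. There are $(1+o(1))(nr(r-1))^k/(2k)$ of them. A cycle
is \emph{present} in a configuration if each of its pairs lies inside a block.
Let $X_k$ be the number of $k$-cycles present, so that $X_1=0$ means loopless.
Put
\[
 \lambda_k=\frac{((r-1)(s-1))^k}{2k},\qquad
 \delta_k=\frac{(-1)^k}{(r-1)^{k-1}},\qquad \mu_k=\lambda_k(1+\delta_k).
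\]

\begin{lemma}\label{lem:cycles}
For fixed $m$, the variables $X_1,\dots,X_m$ converge jointly in law to
independent Poisson variables. The means are $\lambda_k$ under $P_n$ and $\mu_k$
under $Q_n$.
\end{lemma}
\begin{proof}
Consider a uniform partition of $h\to\infty$ points into blocks. Exposing the
blocks one at a time gives two estimates, for fixed $b,t,k$.
\begin{itemize}
\item[(i)] Given $b$ disjoint nonempty sets with $t$ points in all, the
probability that each lies inside a block is $O(h^{b-t})$.
\item[(ii)] For $k$ disjoint pairs this probability is $(1+o(1))((s-1)/h)^k$.
\end{itemize}
Taking $h=rn$ in (ii) gives $\E_{P_n}X_k\to\lambda_k$. Under $Q_n$, the points of
a $k$-cycle have $(r(r-1))^k$ equally likely colourings. The number in which
every pair is monochromatic is
$\operatorname{tr}\big((J-I)^k\big)=(r-1)^k+(-1)^k(r-1)$. Applying (ii) with
$h=n$ in each colour class gives $\E_{Q_n}X_k\to\mu_k$.

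A joint factorial moment is the expected number of lists of distinct cycles, of
prescribed lengths, that are all present. By the same calculation, the
vertex-disjoint lists contribute the required product of means, up to $o(1)$.

Consider any other list. Suppose that it uses $v$ vertices and $t$ points, and
that its pairs form a graph with $b$ components on these points. Every vertex
used, and every component, has at least two of the $t$ points. If all had exactly
two, then a cycle of the list could be traced uniquely from any of its vertices,
and two cycles sharing a vertex would be equal. Hence $v+b<t$. There are
$O(n^v)$ lists with given $v,b,t$, so by (i) they contribute
$O(n^{v+b-t})=o(1)$ under either measure. The method of moments completes the
proof.
\end{proof}

Write $\Lambda_m=\sum_{k\le m}\lambda_k\delta_k^2$. Since $r>s$, these sums
increase to
\[
 \Lambda=\frac d2\sum_{k\ge1}\frac1k\Big(\frac{s-1}{r-1}\Big)^k
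 =\frac d2\log\frac{r-1}{r-s}.
\]
So Lemma \ref{lem:second} says that
\begin{equation}\label{eq:match}
 \E_{P_n}L_n^2\to e^{\Lambda}.
\end{equation}

\section{Conditioning and the proof of Theorem \ref{thm:main}}
\begin{lemma}\label{lem:contig}
Let $\mathcal A_n$ be sets of loopless configurations. Then
$P_n(\mathcal A_n)\to0$ if and only if $Q_n(\mathcal A_n)\to0$.
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $Q_n(\mathcal A_n)^2\le P_n(\mathcal A_n)\,\E_{P_n}L_n^2$,
which gives one direction.

Now suppose that $Q_n(\mathcal A_n)\to0$. Fix $m$, and let $\nu$ be the limit law
of $\bX=(X_1,\dots,X_m)$ under $P_n$. By Lemma \ref{lem:cycles}, the limit law
under $Q_n$ is $w\nu$, where
$w(\bx)=\prod_{k\le m}(1+\delta_k)^{x_k}e^{-\lambda_k\delta_k}$. We have
$\delta_1=-1$, and $\delta_k\ge-1/2$ for $k\ge2$. So $w$ is positive exactly on
$\Omega=\{\bx\in\mathbb Z_{\ge0}^m:x_1=0\}$, and the Poisson generating function
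gives
\[
 \sum_{\Omega}\nu w^2=e^{\Lambda_m},\qquad
 \sum_{\Omega}\frac\nu w
 =\exp\Big(-2\lambda_1+\sum_{k=2}^m\frac{\lambda_k\delta_k^2}{1+\delta_k}\Big)
 \le e^{2\Lambda}.
\]
Take a finite set $\Omega'\subset\Omega$ and put
$W=w(\bX)\one\{\bX\in\Omega'\}$. By \eqref{eq:match} and Lemma
\ref{lem:cycles},
\[
 \E_{P_n}(L_n-W)^2=\E_{P_n}L_n^2-2\,\E_{Q_n}W+\E_{P_n}W^2
 \longrightarrow\varepsilon:=e^\Lambda-\sum_{\Omega'}\nu w^2 .
\]
It follows that
$\E_{P_n}[W;\mathcal A_n]\le Q_n(\mathcal A_n)+\E_{P_n}|L_n-W|
\le\sqrt\varepsilon+o(1)$. By Cauchy--Schwarz again,
\[
 P_n(\mathcal A_n\cap\{\bX\in\Omega'\})^2
 \le\E_{P_n}[W;\mathcal A_n]\;\E_{P_n}[1/W;\,\bX\in\Omega']
 \le e^{2\Lambda}\sqrt\varepsilon+o(1).
\]
Hence
$\limsup_nP_n(\mathcal A_n)\le\nu(\Omega\setminus\Omega')+e^\Lambda\varepsilon^{1/4}$.
As $\Omega'$ increases to $\Omega$, this bound tends to
$e^\Lambda(e^\Lambda-e^{\Lambda_m})^{1/4}$. Now let $m\to\infty$.
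\end{proof}

\paragraph{Passing to simple hypergraphs.}
Let $\mathcal S_n$ be the set of loopless configurations whose projection has no
repeated edge. Under $Q_n$ every configuration is loopless, and two given
matchings share on average $(n/s)^2/\binom ns=O(n^{2-s})$ edges. As $s\ge3$, we
get $Q_n(\mathcal S_n)\to1$. Lemma \ref{lem:contig}, applied to
$\{X_1=0\}\setminus\mathcal S_n$, then shows that
$P_n(\mathcal S_n)=P_n(X_1=0)-o(1)\to e^{-\lambda_1}>0$.

Given $\mathcal E_n$, let $\mathcal A_n$ consist of the members of $\mathcal S_n$
that project into $\mathcal E_n$. Every simple $r$-regular $s$-uniform hypergraph
is the projection of the same number $(r!)^n$ of configurations. So, for either
kind of union,
\[
 \Pp(H_{n,r,s}\in\mathcal E_n)=\frac{P_n(\mathcal A_n)}{P_n(\mathcal S_n)},\qquad
 \Pp(U_{n,r,s}\in\mathcal E_n)=Q_n(\mathcal A_n)+o(1).
\]
Theorem \ref{thm:main} now follows from Lemma \ref{lem:contig}.\qed

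\appendix
\section{Proof of the entropy inequality}\label{app}
Let $H$ denote Shannon entropy, and let $\sigma\in S_r$ have law $\bp$. Then
$D(\bp)=\log(r!)-H(\sigma)$ and $B(\bp)=r\log r-\sum_iH(\sigma(i))$. So
\eqref{eq:BC} is the statement that
\begin{equation}\label{eq:ent}
 H(\sigma)\le c\sum_{i=1}^rH(\sigma(i)).
\end{equation}
We begin with a single coordinate. The next claim is a reformulation of the
inequality in \cite[Theorem 1.1]{BC}.

\begin{claim}\label{cl:one}
Let $X$ be a random element of $[r]$ and let $1\le k\le r$. Given $X$, let $R$ be
uniform among the $k$-subsets of $[r]$ that contain $X$. Then
$H(X\mid R)\le\theta H(X)$, where $\theta=\log k/\log r$.
\end{claim}
{\em Proof of Claim \ref{cl:one}}\\
Let $a=(a_x)$ be the law of $X$ and write $a(A)=\sum_{x\in A}a_x$. Given $R=A$,
the value $x\in A$ has probability $a_x/a(A)$. So $H(X\mid R)-\theta H(X)$ equals
\[
 \Phi(a)=\binom{r-1}{k-1}^{-1}\sum_{|A|=k}a(A)\log a(A)-(1-\theta)\sum_xa_x\log a_x .
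\]
For $x$ in the support of $a$, put
\[
 g_x=\E\Big[\log\frac{a(R)}{a_x}\Bigm|X=x\Big]+\theta\log a_x .
\]
Then $\Phi(a)=\sum_xa_xg_x$, the sum being over the support, and
$\partial\Phi/\partial a_x=g_x+\theta$.

It suffices to show that $\Phi(a)\le0$ when $a$ maximizes the continuous function
$\Phi$ on the simplex. Mass can be moved in either direction between two points
of the support, so at a maximizer all the $g_x$ are equal. Their common value is
their average, $\Phi(a)$.

Choose $x$ with $a_x$ largest, and write $a_x=e^{-z}$, so that
$0\le z\le\log r$. Given $X=x$, every other element lies in $R$ with probability
$(k-1)/(r-1)$. Jensen's inequality gives
\[
 \Phi(a)=g_x\le\log\Big(\frac{r-k}{r-1}+\frac{k-1}{r-1}\,e^z\Big)-\theta z .
\]
The right side is convex in $z$ and vanishes at $z=0$ and at $z=\log r$. Hence
$\Phi(a)\le0$.\\
{\em End of proof of Claim \ref{cl:one}}

Now reveal the values of $\sigma$ in a uniformly random order $\prec$ of the
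positions, independent of $\sigma$. Let $R_i=[r]\setminus\{\sigma(j):j\prec i\}$
be the set of values still unused when position $i$ is reached. By the chain
rule, and since conditioning on less can only increase entropy,
\[
 H(\sigma)=\sum_iH\big(\sigma(i)\bigm|{\prec},\,(\sigma(j))_{j\prec i}\big)
 \le\sum_iH(\sigma(i)\mid R_i).
\]
The size $|R_i|$ is uniform on $[r]$ and independent of $\sigma$. Given $\sigma$
and $|R_i|=k$, the set $R_i$ is uniform among the $k$-sets containing
$\sigma(i)$. Claim \ref{cl:one} therefore gives
\[
 H(\sigma(i)\mid R_i)\le\frac1r\sum_{k=1}^r\frac{\log k}{\log r}\,H(\sigma(i))
 =c\,H(\sigma(i)),
\]
and \eqref{eq:ent} follows.\qed

\end{document}
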